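# Exact Pseudogap in a Dilute Electronic System with $d$-wave Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a lattice model with separable $d$-wave attraction, the low-energy weight of the one-particle spectral function $A({\bf k},\omega)$ is bounded without approximation. The bound holds for any finite-range Hamiltonian on the square lattice whose pairs are stable against clustering. At fixed small density, and at all low temperatures $T$, the weight inside a gap is exponentially small in $1/T$, uniformly in the volume. In the dilute limit the gap to fermionic excitations converges to a few-body energy $g$. Pair stability is proved for the $d$-wave model at strong coupling, and at every binding coupling if a three-body repulsion is added. In both cases the two branches of $A({\bf k},\omega)$ are separated by the pair binding energy $\Delta$. The true gap $2g$ equals $\Delta$ in the second case. In the first it is strictly smaller, because a three-electron state is bound.

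## I. Introduction

Underdoped high-$T_c$ superconductors lose low-energy spectral weight well above the transition temperature $T_c$. One explanation of this pseudogap (PG) is that pairs form before they become coherent. Hotta, Mayr, and Dagotto [1] examined this scenario for a separable $d$-wave attraction at low density. In the self-consistent $t$-matrix approximation, extrapolated from mixed $s$- and $d$-wave symmetry, they found two peaks in $A({\bf k},\omega)$ whose separation $\Delta_{\rm PG}$ follows the pair binding energy $\Delta$.

The $d$-wave crossover has also been studied by mean-field and $t$-matrix methods [2]. For $s$-wave gases, the virial expansion gives a pair branch in the spectral function [3], but it is restricted to small fugacity. Few-body studies show that an intersite attraction can bind trimers or cause phase separation [4], and ladder approximations do not detect these effects.

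Rigorous results concern mainly the Hubbard model. Goto, Koma, and Yoshida bounded the excitation energy of a class of one-electron states [5]. The closest result is due to Grover [6], who proved a volume-independent one-electron gap for the strongly attractive Hubbard model on any graph. His Peierls argument follows the world line of a singly occupied site, and it requires an on-site energy that dominates the hopping. It does not cover a $d$-wave pair, whose electrons never share a site and may be far apart.

In this paper, the following is proved.

1. Every finite-range, pair-stable Hamiltonian on the square lattice has an exponentially deep PG at small positive density, down to $T=0$. Neither strong coupling nor the absence of a sign problem is assumed. The gap to fermionic excitations tends to an explicit few-body energy $g$.
2. The $d$-wave model is pair-stable at strong coupling. With a three-body repulsion it is pair-stable whenever the pair is bound.
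3. In both cases $\Delta_{\rm PG}\to\Delta$ in the dilute limit. However, $2g=\Delta$ holds only in the second case.

Section II gives the formulation, including a device called the in-out conversion. Section III contains the gap theorem and the two stability proofs. In Sec. IV the gap is compared with $\Delta$. Section V gives comments and a summary. Units with $\hbar=k_{\rm B}=1$ are used, and $\beta=1/T$.

## II. Formulation

### A. Hamiltonian

Distances on $\mathbb Z^2$ are measured in the maximum norm, and $\int_{\bf k}$ is the Brillouin-zone average. As in Ref. [1], let
$$\varepsilon_{\bf k}=-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y,\qquad f_{\bf k}=\cos k_x-\cos k_y .$$
In real space, $f_z=\pm\frac12$ on the four nearest neighbors. With $s_\uparrow=1$, $s_\downarrow=-1$, and $\bar\sigma$ the spin opposite to $\sigma$, put
$$d_{x\sigma}=\sum_z f_{z-x}c_{z\sigma},\qquad B_x=\tfrac12\sum_\sigma s_\sigma d_{x\bar\sigma}c_{x\sigma}.$$
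The model is
$$H=\sum_{{\bf k}\sigma}\varepsilon_{\bf k}c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}-V\sum_xB_x^\dagger B_x+UQ. \tag{2.1}$$
Here $Q$ counts the electrons that have at least two others within a distance $\rho_0+1$. It vanishes for one or two electrons.

The pair form factor in Eq. (2.1) is $(f_{\bf k}+f_{{\bf k}'})/2$. This is the spin-singlet symmetrization of the ladder vertex of Ref. [1], and the two agree at zero pair momentum. The binding equation is therefore the same:
$$1=V\int_{\bf k}\frac{f_{\bf k}^2}{2\xi_{\bf k}},\qquad \xi_{\bf k}=\varepsilon_{\bf k}-\mu_*,\qquad \Delta=2\min_{\bf k}\xi_{\bf k}. \tag{2.2}$$
A solution with $\Delta>0$ is assumed. The pair wave function $\varphi_{\bf k}=Vf_{\bf k}/(2\xi_{\bf k})$ is real and even, and it decays exponentially in real space. It satisfies
$$\xi*\varphi=\tfrac V2f,\qquad \sum_zf_z\varphi_z=1 .$$
By symmetry $\varphi_0=0$, and $\varphi_z=f_z$ on the nearest neighbors. Put $\gamma=\varphi*\varphi$.

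The gap theorem concerns a wider class. There, $H$ is any translation-invariant, self-adjoint sum of normal-ordered, number-conserving monomials of diameter at most $r_0$, with no constant term. Let $E_N$ be the bottom of its $N$-electron spectrum on $\mathbb Z^2$, and define
$$\mu_*=E_2/2,\qquad H_*=H-\mu_*N,\qquad g=\inf_{N\ {\rm odd}}(E_N-N\mu_*). \tag{2.3}$$
For Eq. (2.1), the two definitions of $\mu_*$ agree once $H_*\ge0$ is shown, since $\varphi$ has zero energy. The case $N=1$ then gives $g\le\Delta/2$.

In a finite set $\Lambda$, operators are compressed to configurations inside $\Lambda$, so that operator inequalities on $\mathbb Z^2$ remain true. Let $H_\mu=H-\mu N$, $Z={\rm Tr}\,e^{-\beta H_\mu}$, and $O(\tau)=e^{\tau H_\mu}Oe^{-\tau H_\mu}$. The spectral function of $c_{{\bf k}\sigma}=|\Lambda|^{-1/2}\sum_xe^{-i{\bf k}x}c_{x\sigma}$ is $A=A^++A^-$, the sum of its addition and removal parts. Frequencies are measured from $\mu$.

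### B. Pair stability

A configuration $S$ is a finite set of occupied modes. Linking its electrons at distance at most $r$ divides it into *$r$-clusters*. An $r$-cluster of two electrons is an *$r$-pair*, and every other electron is an *$r$-stray*. Let $M_r(Y)$ be the number of $r$-strays in a region $Y$, and $M_r$ their total number.

**Definition.** $H$ is *pair-stable* if there are constants $C,c>0$ and an integer $a\ge1$ such that, for all $r\ge1$,
$$M_r\le Cr^aH_*+Ce^{-cr}N. \tag{2.4}$$

Thus unpaired or crowded electrons cost energy, apart from the tail of the pair wave function. Letting $r\to\infty$ gives $H_*\ge0$. Hypotheses of a similar kind underlie the atomic limit of Coulomb systems [7].

From now on $r$ is a large even integer. The constants $C,c$ may change from line to line, but they do not depend on $r$, $\Lambda$, $\mu$, or $T$.

An electron is *regular* if it belongs both to an $r/2$-pair and to a $2r$-pair. Let $I(Y)$ count the irregular electrons in $Y$. Every $r$-stray is irregular, and $I\le M_{r/2}+M_{2r}$.

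A *move* $S\to S'$ is a nonzero matrix element of one monomial of the Hamiltonian, with coefficient $h$. Diagonal elements are included. A move is *calm* if it annihilates a regular electron of $S$ or creates a regular electron of $S'$.

**Lemma 1.** (a) A calm move replaces one $r$-pair by an $r$-pair and leaves all other $r$-clusters unchanged.

(b) For a state $\psi$, the sum of $|h||\psi(S)||\psi(S')|$ over moves supported in $Y$ is at most $C\langle N(Y)\rangle$. The sum over the non-calm ones is at most $C\langle I(Y)\rangle$.

*Proof.* A regular electron has its partner within $r/2$, and all other electrons are farther than $2r$ from both. Since $r_0\ll r$, (a) follows. For (b), use $2|\psi(S)||\psi(S')|\le|\psi(S)|^2+|\psi(S')|^2$. Each mode occurs in a bounded number of monomials. A non-calm move both annihilates and creates an irregular electron. ∎

### C. Local fermion parity

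The following scales are all powers of $r$, up to a factor of two:
$$\kappa=r^{-a-2},\qquad \lambda=r^{a+7},\qquad R=\lambda^{a+3},\qquad L=2\lambda R .$$
Tile the lattice with $L\times L$ blocks $b$. For a union of blocks $D$, let $D^+$ be $D$ together with all adjacent blocks, including diagonal ones.

Let $m(S)$ be the set of sites that carry an odd number of $r$-strays. Then $|m(S)|\equiv N$ mod 2. For a set $\mathcal E$ of lattice bonds, let $\partial\mathcal E$ be its set of vertices of odd degree. Define
$$F_b(S)=\min\{|\mathcal E|:\ \partial\mathcal E\cap b^+=m(S)\cap b^+\}.$$
This is the matching length used in decoding surface codes [8].

A calm move does not change $m$. Any other move changes it by an even set inside a square of side $5r$, and such a set is the boundary of at most $Cr^2$ bonds. Therefore
$$|F_b(S')-F_b(S)|\le Cr^2, \tag{2.5}$$
and the difference vanishes unless the move is non-calm and supported in $b^{++}$.

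Call $b$ *quiet* if $F_b<\lambda$. Call $D$ *shielded* if all blocks of $D^+\setminus D$ are quiet. Linking the points of $m(S)$ at distance at most $\lambda$ divides them into *groups*. For shielded $D$, let $p(D)$ be the number of odd-sized groups inside $D$, mod 2.

**Lemma 2.** (a) A group that meets a quiet block has even size and diameter less than $2\lambda^2$.

(b) If $D$ is shielded and $D\subset Y\subset D^+$, then $p(D)$ is the parity of the total size of the groups that meet $Y$.

(c) Let $D$ be shielded in both $S$ and $S'$, and let $E$ be the symmetric difference of $m(S)$ and $m(S')$. If $E$ lies within $L/2$ of $D$, then $p(D)$ changes by $|E|$. If $E$ is farther than $L/4$ from $D$, then $p(D)$ is unchanged. In particular, no move between such configurations changes $p(D)$.

*Proof.* (a) Take $\mathcal E$ optimal. There are fewer than $2\lambda$ points of $m$ in $b^+$. Since $2\lambda^2\ll L$, the group stays in $b^+$ and has the stated diameter. Each component of $\mathcal E$ has diameter less than $\lambda$, so the group contains all or none of its odd vertices. Their number is even.

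(b) A group that meets $Y$ but is not inside $D$ meets a quiet block, and is therefore even.

(c) In the first case, the groups that avoid $D^+$ are the same in $S$ and $S'$, and (b) applies with $Y=D^+$. In the second case, the groups that meet $D$ lie within $2\lambda^2$ of it and are the same in $S$ and $S'$. For a move, one of the two cases holds and $|E|$ is even. ∎

### D. In-out conversion

The next step is to compare a state with a local defect to the equilibrium state, with an error independent of the volume. For this purpose the Fock-space localization method [9] is modified so that it does not break pairs.

Let $\chi_X=1$ on configurations in which $X$ is shielded and $p(X)=1$, and $\chi_X=0$ otherwise.

**Lemma 3.** Let $H$ be pair-stable, and let $|\mu-\mu_*|$ and $T$ be at most $1/(\lambda L^2)$. For every union $X$ of $n$ blocks there is a self-adjoint $K_X$ with ${\rm Tr}\,e^{-\beta K_X}\le Z$ such that
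$$H_\mu\ge K_X+(1-r^{-1})\,g\,\chi_X+\tfrac\kappa2I(X)-Cn/\lambda. \tag{2.6}$$

*Proof.* Let $X_j$ be the set of sites within $jR$ of $X$. For $j=1,\dots,\lambda$, put
$$Y_j=X_{j+2}\setminus X_{j-1}\subset X^+,\qquad \theta_j(x)=\tfrac\pi2\min\{1,{\rm dist}(x,X_j)/R\}.$$
Color each $r$-pair "in" with amplitude $\cos\theta$ and "out" with amplitude $\sin\theta$, where $\theta$ is the mean of $\theta_j$ over its two electrons. Color an $r$-stray "in" if it lies in $X_j$, and "out" otherwise. With the order of the creation operators kept fixed, this defines an isometry $J_j$ into a two-color Fock space. All "in" electrons lie in $X^+$.

The operator $J_j^\dagger(H_\mu^{\rm in}+H_\mu^{\rm out})J_j$ has the same moves and signs as $H_\mu$. Each move is multiplied by an overlap of coloring amplitudes, which lies in $[0,1]$. There are three cases.

- If the move is not supported in $Y_j$, all nearby electrons have one definite color, and the overlap is 1.
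- If the move is calm, Lemma 1(a) gives the overlap $\cos(\theta-\theta')\ge1-C/R^2$.
- Otherwise, the overlap differs from 1 by at most 1.

By Lemma 1(b), the total error is at most $CI(Y_j)+CR^{-2}N(Y_j)$. A square of side $\lambda^2$ contains at most two electrons that are not $\lambda^2$-strays. Hence $N(Y_j)\le M_{\lambda^2}(Y_j)+CnL^2/\lambda^4$. With
$$W(Y)=I(Y)+R^{-2}M_{\lambda^2}(Y),$$
it follows that
$$H_\mu\ge J_j^\dagger(H_\mu^{\rm in}+H_\mu^{\rm out})J_j-CW(Y_j)-Cn/\lambda. \tag{2.7}$$

Next consider the "in" system, which has at most $18nL^2$ electrons. Equation (2.4) gives $W\le Cr^aH_*+Ce^{-cr}N$. Also $H_*\ge gP_{\rm odd}$, where $P_{\rm odd}$ projects onto odd electron number. Splitting $H_*$ in the proportions $1-r^{-1}$ and $r^{-1}$ gives
$$H_\mu^{\rm in}\ge(1-r^{-1})gP^{\rm in}_{\rm odd}+\kappa W^{\rm in}-Cn/\lambda .$$
All electrons within $R/2$ of $X_{j-1}$ are colored "in", so $J_j^\dagger W^{\rm in}J_j\ge W(X_{j-1})$.

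Suppose that $\chi_X=1$ and $I(Y_j)=0$. Then no group meets or crosses $Y_j$. By Lemma 2(b), $X_j$ contains an odd number of strays, so every coloring has an odd "in" part. Thus $J_j^\dagger P^{\rm in}_{\rm odd}J_j\ge\chi_X-I(Y_j)$.

Put $K_j=J_j^\dagger H_\mu^{\rm out}J_j$ and $W_j=W(X_{j-1})$. Equation (2.7) becomes
$$H_\mu\ge K_j+(1-r^{-1})g\chi_X+\kappa W_j-C(W_{j+3}-W_j)-Cn/\lambda .$$
Average over $j$ with probabilities $\pi_j\propto e^{-rj/\lambda}$. Shifting the summation index gives
$$\sum_j\pi_j(W_{j+3}-W_j)\le(e^{3r/\lambda}-1)\sum_j\pi_jW_j+Ce^{-r}nL^2 .$$
Since $r/\lambda\ll\kappa$, the first term is absorbed by half of the gain $\kappa W_j$. The other half is at least $\frac\kappa2I(X)$.

Finally, the min-max principle gives ${\rm Tr}\,e^{-\beta K_j}\le4^{9nL^2}Z$. The function $\ln{\rm Tr}\,e^{-\beta K}$ is convex in $K$. Hence $K_X=\sum_j\pi_jK_j+9nL^2T\ln4$ has the required trace bound, and the added constant is at most $Cn/\lambda$. ∎

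## III. Results

### A. General pair-stable Hamiltonians

**Theorem 1.** Let $H$ be pair-stable and $\eta>0$. There are $\delta_0,\tau_0,L>0$ with the following property. Let $|\mu-\mu_*|\le\delta_0$ and $0<T\le\delta_0$, and let $\Lambda$ be any finite set. If $O$ and $O'$ are fermion-odd operators supported in squares $X$ and $X'$, then for $\tau_0\le\tau\le\beta/2$,
$$|\langle O(\tau)O'\rangle|\le C'\|O\|\|O'\|\,e^{-(g-\eta)\tau-{\rm dist}(X,X')/L}. \tag{3.1}$$
The constant $C'$ depends only on $H$, $\eta$, and the sizes of the squares. For small $\eta$, $\delta_0$ can be taken as a fixed power of $\eta$.

*Proof.* Take $r\ge2g/\eta$ large, $\delta_0=1/(\lambda L^2)$, and $\tau_0=\lambda$.

*Step 1: cells and weights.* Divide $[0,\tau]$ and $[\tau,\beta]$ into slices of lengths $\ell_i\in[\lambda,2\lambda]$. Expand each $e^{-\ell_iH_\mu}$ in its power series. Then $Z\langle O(\tau)O'\rangle$ is an absolutely convergent sum over closed sequences of configurations.

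A *cell* is a block in a slice. Cells are adjacent if they touch in space-time, with time periodic. The *source cells* of $O$ are the blocks within $2L$ of $X$, in the two slices next to time $\tau$. Those of $O'$ are defined in the same way at time 0.

The terms of the sum have signs, so an event cannot be bounded by a larger event. An exact partition of unity is used instead. For a non-source cell with block $b$, let $\alpha_0,\dots,\alpha_q$ be the successive values of $\frac\pi2\min\{1,F_b/\lambda\}$ in the slice. Put
$${\bf e}(\alpha)=\begin{pmatrix}\cos\alpha\\ \sin\alpha\end{pmatrix},\quad \mathcal R_z(\alpha)=\begin{pmatrix}\cos\alpha&-z\sin\alpha\\ z\sin\alpha&\cos\alpha\end{pmatrix},\quad P(\alpha)=\begin{pmatrix}1_{\alpha<\pi/2}&0\\0&1_{\alpha>0}\end{pmatrix},$$
$$w(z)={\bf e}(\alpha_q)^TP(\alpha_q)\mathcal R_z(\alpha_q-\alpha_{q-1})P(\alpha_{q-1})\cdots\mathcal R_z(\alpha_1-\alpha_0)P(\alpha_0){\bf e}(\alpha_0).$$
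Since $P(\alpha){\bf e}(\alpha)={\bf e}(\alpha)$ and $\mathcal R_1$ is a rotation, $w(1)=1$. At $z=0$ all matrices are diagonal. Write $w(0)=w_0+w_1$ for the contributions of the first and second components, and put $w_2=w(1)-w(0)$. Then $1=w_0+w_1+w_2$. The weight $w_0$ vanishes unless $b$ is quiet throughout the slice.

Insert this identity in every non-source cell and expand. Call a cell *good* if it carries $w_0$. Let $\Gamma$ be the connected set of non-good cells that contains the source cells of $O$. Its neighbors, denoted $\partial\Gamma$, are good. At fixed $\Gamma$, the weights of all remaining cells sum back to 1.

*Step 2: parity.* Let $D_i$ be the section of $\Gamma$ in slice $i$. It is shielded throughout the slice, so $p_i=p(D_i)$ is constant there by Lemma 2(c).

At the boundary between two slices, every block of $(D_i\cup D_{i+1})^+$ outside $D_i\cap D_{i+1}$ is good in at least one of them. It is therefore quiet at that time. At an insertion time this holds both before and after the insertion, which changes $F_b$ only in source blocks. By Lemma 2(a), both $D_i$ and $D_{i+1}$ have the same parity as their intersection.

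By Lemma 2(c), $p_i$ thus changes exactly at those insertions whose source cells belong to $\Gamma$. It must change an even number of times around the time circle. Hence $\Gamma$ contains both sets of source cells, and $p_i=1$ on exactly one of the intervals $[0,\tau]$ and $[\tau,\beta]$. The two alternatives are treated separately. In each, $p_i=1$ for a time at least $\tau$.

*Step 3: one slice.* Fix $\Gamma$, the choice of $w_1$ or $w_2$ in each of its non-source cells, and the parity alternative. Replace each $w_2$ by $w(z)$, with an independent complex variable $|z|\le r$. Let $n_i$ be the number of cells of $\Gamma\cup\partial\Gamma$ in slice $i$, and $n_i'$ the number carrying $w_1$.

Attach a two-level system to each non-source cell among these $n_i$. The weighted sum over the slice is the operator
$$\mathcal V^\dagger\,\Pi\, e^{-\ell_i\Pi\widehat H\Pi}\,\Pi\,\mathcal V .$$
The isometry $\mathcal V$ attaches the vectors ${\bf e}(\alpha)$. The operator $\widehat H$ is $H_\mu$ with each move multiplied by the matrices $\mathcal R_z$, where $z=0$ in cells carrying $w_0$ or $w_1$. The projector $\Pi$ imposes the factors $P$, the components selected by $w_0$ and $w_1$, and the value of $p_i$.

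Let $\widetilde X$ be the union of $b^{++}$ over the $n_i$ blocks. Equation (2.5) and Lemma 1(b) give
$${\rm Re}\,\widehat H\ge H_\mu-Cr^3\lambda^{-1}I(\widetilde X).$$
Apply Lemma 3 to $D_i$ with weight $1-r^{-1}$, and to $\widetilde X$ with weight $r^{-1}$. Since $r^3/\lambda\ll\kappa/r$, on the range of $\Pi$ one has
$${\rm Re}\,\widehat H\ge K+(1-r^{-1})^2g\,p_i+\frac{\kappa}{4r}I(\widetilde X)-\frac{Cn_i}{\lambda},\qquad {\rm Tr}\,e^{-\beta K}\le Z .$$
A cell carrying $w_1$ has $F_b>0$, so there is an irregular electron in $b^+$. Hence $I(\widetilde X)\ge n_i'/9$.

For Schatten norms, $\|e^{-M}\|_q\le\|e^{-{\rm Re}M}\|_q$ holds for every matrix $M$ [10]. The attached space has dimension at most $2^{n_i}$, and $\ell_i\kappa/r\ge r^4$. The slice operator therefore has $\beta/\ell_i$-norm at most
$$C^{n_i}\,r^{-n_i'}\,e^{-(g-\eta)p_i\ell_i}\,Z^{\ell_i/\beta}. \tag{3.2}$$

*Step 4: summation.* Apply Hölder's inequality for traces with the exponents $\beta/\ell_i$. The powers of $Z$ multiply to $Z$, as in Ref. [6].

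The trace is analytic in the variables $z$. By Cauchy's formula on $|z|=r$, each difference between $z=1$ and $z=0$ gains a factor $(r-1)^{-1}$. This use of analyticity follows Yarotsky [11].

Since $\sum_in_i\le27|\Gamma|$, a given $\Gamma$ contributes to $|\langle O(\tau)O'\rangle|$ at most
$$C'\|O\|\|O'\|(C/r)^{|\Gamma|}e^{-(g-\eta)\tau}.$$
The number of connected sets of a given size containing a given cell grows at most exponentially. Also $|\Gamma|\ge{\rm dist}(X,X')/L$. For large $r$, the sum over $\Gamma$ gives Eq. (3.1). ∎

**Corollary.** Let $0<\eta<g$, and let $\mu$ and $T$ be as in Theorem 1.

(a) For every ${\bf k}$, $\Lambda$, and $\omega_0\ge0$,
$$\int_{-\omega_0}^{\omega_0}A({\bf k},\omega)\,d\omega\le C'e^{-(g-\eta-\omega_0)/2T}. \tag{3.3}$$

(b) Every ground state of $H_\mu$ has even electron number, and every odd state lies at least $g-\eta$ above it.

(c) The constant $g$ is optimal in (b). On large squares, the odd-even gap tends to $g$ as $\mu\to\mu_*$.

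*Proof.* (a) Use the identity
$$\langle c_{{\bf k}\sigma}(\beta/2)c_{{\bf k}\sigma}^\dagger\rangle=\int d\omega\,\frac{A({\bf k},\omega)}{2\cosh(\beta\omega/2)},$$
and sum Eq. (3.1) over the separation of the two sites.

(b) Fix $\Lambda$. Take $O'=O^\dagger=|\Phi\rangle\langle\Psi|$, where $\Psi$ is a ground state and $\Phi$ is an eigenstate of opposite parity. Let $\beta\to\infty$ and then $\tau\to\infty$. This gives the gap. For $\mu<\mu_*$ the ground state is the vacuum, and the parity cannot change while the gap stays open.

(c) Write $\bar n=\langle N\rangle/|\Lambda|$. The entropy is at most $\langle N\rangle\ln(2e/\bar n)$, and the free energy is not positive. Hence
$$\langle H_*\rangle/\langle N\rangle\le|\mu-\mu_*|+T\ln(2e/\bar n). \tag{3.4}$$
On large squares $N\le M_r+C|\Lambda|/r^2$. Equations (2.4) and (3.4) then show that $\bar n\to0$ as $(\mu,T)\to(\mu_*,0)$.

Choose an odd state of finite support with $H_*$-energy at most $g+\eta$. Some translate of a neighborhood of this support contains $O(\bar n)$ electrons on average in the ground state. Measure the occupations there, remove the electrons found, and insert the odd state. The energy rises by at most $g+\eta+o(1)$, and the result is odd with probability $1-o(1)$. The even part has at least the ground-state energy, so the gap is at most $g+\eta+o(1)$. ∎

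These statements concern a gas of positive density. For fixed $\mu>\mu_*$, a dilute array of pairs has negative energy density. Since $H_\mu\ge-(\mu-\mu_*)N$, the density is bounded below uniformly in $T\le\delta_0$ and in the volume.

### B. Case of $U=0$

Put $\bar t=\max(|t|,|t'|)$.

**Theorem 2.** There is an absolute constant $v_0$ such that, for $V>v_0\bar t$, the model (2.1) with $U=0$ is pair-stable with $a=4$, and $g\ge cV$.

*Proof.* Equation (2.2) gives $\xi_0=V/2+O(\bar t)$ for the on-site element of $\xi$. Its other nonzero elements have range 1 and size $O(\bar t)$. A Neumann series gives $\|\varphi\|_2\le3/2$ and $|\varphi_z|\le Ce^{-|z|}$ for large $V/\bar t$. All constants in this proof are absolute.

Define the dressed operators
$$\tilde d_{x\sigma}=\sum_z\varphi_{z-x}c_{z\sigma},\qquad a_{x\sigma}=c_{x\sigma}-s_\sigma\tilde d^\dagger_{x\bar\sigma}B_x. \tag{3.5}$$
For a state $\psi$, let $\mathcal A=\sum_{x\sigma}\|a_{x\sigma}\psi\|^2$. A family of operators $O_x$ is called *small* if $\sum_x\|O_x\psi\|^2\le C\mathcal A$. From Eq. (3.5),
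$$c_{y\bar\sigma}c_{x\sigma}=c_{y\bar\sigma}a_{x\sigma}+s_\sigma\varphi_{y-x}B_x-s_\sigma\tilde d^\dagger_{x\bar\sigma}c_{y\bar\sigma}B_x. \tag{3.6}$$
This identity is used three times.

First, take $y=x$. One has $c_{x\sigma}B_x=-\frac12d_{x\sigma}c_{x\downarrow}c_{x\uparrow}$ and $\varphi_0=0$. Hence
$$\|c_{x\downarrow}c_{x\uparrow}\psi\|\le\|a_{x\uparrow}\psi\|+\tfrac34\|c_{x\downarrow}c_{x\uparrow}\psi\| .$$
So $c_{x\downarrow}c_{x\uparrow}$ and $c_{x\sigma}B_x$ are small.

Second, let $y$ be a nearest neighbor of $x$, and multiply Eq. (3.6) by $c_{y\sigma}$. Every term except $s_\sigma\varphi_{y-x}c_{y\sigma}B_x$ then has $a_{x\sigma}$ or $c_{y\downarrow}c_{y\uparrow}$ as a right factor. Since $|\varphi_{y-x}|=\frac12$, the family $c_{y\sigma}B_x$ is small.

Third, add to Eq. (3.6) the same equation with $(x,\sigma)$ and $(y,\bar\sigma)$ interchanged. The left sides cancel, so $B_x-B_y$ is small for nearest neighbors.

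Now write $c_{x+z,\sigma}B_x=c_{x+z,\sigma}B_{x+z}+c_{x+z,\sigma}(B_x-B_{x+z})$ and telescope the difference. This gives
$$\sum_x\|c_{x+z,\sigma}B_x\psi\|^2\le C(1+|z|)^2\mathcal A. \tag{3.7}$$
In particular, $\tilde d_{y\sigma}B_x$ is small for $|x-y|\le1$.

To compute the energy, put
$$G_{xy}=\sum_\sigma s_\sigma\tilde d_{x\bar\sigma}c_{y\sigma}=2\gamma_{x-y}B_y+G'_{xy},\qquad G'_{xy}=\sum_\sigma\big(s_\sigma\tilde d_{x\bar\sigma}a_{y\sigma}-\tilde d^\dagger_{y\sigma}\tilde d_{x\sigma}B_y\big).$$
The family $G'_{xy}$ is small for $|x-y|\le1$. Equation (2.2) gives $\sum_x\xi_{x-y}G_{xy}=VB_y$ and $\sum_z\xi_z\gamma_z=V/2$. Expanding $\sum\xi_{x-y}a^\dagger_{x\sigma}a_{y\sigma}$ and using these two relations yields the exact identity
$$\begin{aligned}H_*=\sum_{x,y}\xi_{x-y}\Big\{&\sum_\sigma a^\dagger_{x\sigma}a_{y\sigma}+\sum_\sigma(\tilde d_{y\sigma}B_x)^\dagger\tilde d_{x\sigma}B_y\\&-\gamma_{x-y}(B_x-B_y)^\dagger(B_x-B_y)+\big[(B_x-B_y)^\dagger G'_{xy}+{\rm h.c.}\big]\Big\}.\end{aligned}$$
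The terms with $x=y$ contribute at least $\xi_0\mathcal A$. Every other term is $O(\bar t)$ times a product of two small families. For large $V/\bar t$, therefore,
$$\langle H_*\rangle\ge(\xi_0-C\bar t)\mathcal A\ge\tfrac V4\mathcal A. \tag{3.8}$$

Let $\Theta_{x,s}$ project onto configurations with an electron within distance $s$ of $x$. Summing Eq. (3.7) over $|z|\le s$ gives
$$\sum_x\|\Theta_{x,s}B_x\psi\|^2\le C(1+s)^4\mathcal A. \tag{3.9}$$
Write $M_r=\sum_{x\sigma}c^\dagger_{x\sigma}P_{x\sigma}c_{x\sigma}$, where $P_{x\sigma}$ selects the configurations in which an added electron $(x,\sigma)$ would be a stray. Substitute
$$c_{x\sigma}=a_{x\sigma}+s_\sigma\sum_z\varphi_{z-x}c^\dagger_{z\bar\sigma}B_x .$$
For $|z-x|\le r$, the electron at $x$ can be a stray only if a third electron lies within $2r$. Hence $\|P_{x\sigma}c^\dagger_{z\bar\sigma}B_x\psi\|\le\|\Theta_{x,2r}B_x\psi\|$. The terms with $|z-x|>r$ have exponentially small coefficients. It follows that
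$$\langle M_r\rangle\le Cr^4\mathcal A+Ce^{-cr}\langle N\rangle ,$$
which together with Eq. (3.8) is pair stability.

Repeat the last argument for the number of electrons that do not belong to a pair of mutually unique nearest neighbors. The term with given $z$ now requires a third electron within $2|z-x|$. By Eq. (3.9) and the decay of $\varphi$, this number has mean at most $C\mathcal A$. For odd $N$ it is at least 1, so $g\ge cV$. ∎

### C. Case of $U\ne0$

**Theorem 3.** Let $t,t',V$ be any parameters with $\Delta>0$. If first $\rho_0$ and then $U$ are chosen large enough, the model (2.1) is pair-stable with $a=4$, and $g=\Delta/2$.

*Proof.* Each piece of kinetic energy is assigned to the nearest other electron, following an idea of Dyson [12].

The dispersion is bilinear in $\cos k_x$ and $\cos k_y$. Thus $\varepsilon_{\bf k}-\min\varepsilon$ is a nonnegative combination of the four functions $|1\pm e^{ik_x}|^2|1\pm e^{ik_y}|^2$. Consequently
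$$\langle u,\xi u\rangle=\sum_\square q_\square(u)+\tfrac\Delta2\sum_z|u(z)|^2 ,$$
where $q_\square\ge0$ depends only on the values of $u$ on one plaquette.

For a spectator configuration $S$, put $\rho_x={\rm dist}(x,S)$ and
$$u_{x\sigma}(z)=s_\sigma\langle S|c_{z\bar\sigma}c_{x\sigma}|\psi\rangle,\qquad \zeta_{x\sigma}=\sum_zf_{z-x}u_{x\sigma}(z),\qquad v_{x\sigma}(z)=u_{x\sigma}(z)-\zeta_{x\sigma}\varphi_{z-x}.$$
Then $\langle S|B_x|\psi\rangle=(\zeta_{x\uparrow}+\zeta_{x\downarrow})/2$ and $\sum_zf_{z-x}v_{x\sigma}(z)=0$. Write $\zeta_x=(\zeta_{x\uparrow},\zeta_{x\downarrow})$.

For $\rho_x>\rho_0$, let $q_x$ be the part of $\langle u,\xi u\rangle$ made of the plaquettes and sites in $|z-x|\le\rho_x/4$. Below, $\|v_{x\sigma}\|$ is the norm on this square. For each of these terms, $x$ is the unique nearest other electron, so no term is assigned twice. The one-body part of $\langle H_*\rangle$ is therefore at least
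$$\tfrac\Delta2\langle N'\rangle+\sum_S\sum_{\rho_x>\rho_0}\sum_\sigma q_x(u_{x\sigma}).$$
Here $N'$ counts the electrons whose site term is not assigned. Assigned electrons belong to disjoint pairs of mutual nearest neighbors, so $N'\ge1$ when $N$ is odd.

Since $\xi*\varphi=Vf/2$, the cross term of $\varphi$ and $v$ in $q_x$ comes only from the boundary of the square. It is at most $Ce^{-c\rho_x}\|v_{x\sigma}\|$. Thus
$$q_x(u_{x\sigma})\ge\big(\tfrac V2-Ce^{-c\rho_x}\big)|\zeta_{x\sigma}|^2+\tfrac\Delta4\|v_{x\sigma}\|^2 .$$
The attraction at $x$ equals $-\frac V2|\zeta_x|^2+\frac V4|\zeta_{x\uparrow}-\zeta_{x\downarrow}|^2$. Also $\sum_S\sum_{\rho_x\le\rho_0+1}|\zeta_x|^2\le C\langle Q\rangle$. Combining these bounds gives
$$\langle H_*\rangle\ge\tfrac\Delta2\langle N'\rangle+\sum_S\Big\{c\,\mathcal G-C\!\!\sum_{\rho_x>\rho_0}\!e^{-c\rho_x}|\zeta_x|^2+(cU-V)\!\!\!\sum_{\rho_x\le\rho_0+1}\!\!\!|\zeta_x|^2\Big\}, \tag{3.10}$$
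where
$$\mathcal G=\sum_{\rho_x>\rho_0}\Big(|\zeta_{x\uparrow}-\zeta_{x\downarrow}|^2+\sum_\sigma\|v_{x\sigma}\|^2\Big).$$

For nearest neighbors, $u_{x\sigma}(y)=u_{y\bar\sigma}(x)$ and $|\varphi_{y-x}|=\frac12$. Hence the sum of $|\zeta_x-\zeta_y|^2$ over bonds in the region $\rho>\rho_0$ is at most $C\mathcal G$.

From each $x$ in this region, follow a shortest lattice path toward a nearest spectator, and stop when $\rho=\rho_0+1$. The path has at most $2\rho_x$ steps and stays within $\rho_x$ of $x$. Apply the Cauchy–Schwarz inequality along it and multiply by $\rho_x^{-4}$. A given bond or endpoint then receives a total weight at most $C\sum_jj\cdot j^{-3}<\infty$. Therefore
$$\sum_{\rho_x>\rho_0}\rho_x^{-4}|\zeta_x|^2\le C\mathcal G+C\sum_{\rho_x=\rho_0+1}|\zeta_x|^2 ,$$
with $C$ independent of $\rho_0$ and $S$. For large $\rho_0$ and $U$, this absorbs the negative term in Eq. (3.10), leaving
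$$\langle H_*\rangle\ge\tfrac\Delta2\langle N'\rangle+c\sum_S\Big\{\mathcal G+\sum_x(1+\rho_x)^{-4}|\zeta_x|^2\Big\}. \tag{3.11}$$
In particular, $g=\Delta/2$.

An $r$-stray at $z$ is either counted by $N'$, or assigned to some $x$ with $|z-x|>r$ or $\rho_x\le2r$. In the assigned cases, use $|u|^2\le2|v|^2+2\varphi_{z-x}^2|\zeta|^2$. Together with $\sum_{S,x}|\zeta_x|^2\le C\langle N\rangle$ and Eq. (3.11), this gives Eq. (2.4) with $a=4$. ∎

## IV. Discussion

### A. Energy scale for pseudogap

In Ref. [1], $\Delta_{\rm PG}$ is the distance between the quasiparticle peak and the resonant peak. Both peaks can now be located exactly in the dilute limit.

**Theorem 4.** Consider the model of Theorem 2 or Theorem 3. Take a thermodynamic limit along squares. Then let $\mu\to\mu_*$ and $T\to0$, with $\bar n>0$ and $T\ln(1/\bar n)\to0$. As measures in $({\bf k},\omega)$,
$$A^+\to\delta(\omega-\xi_{\bf k}),\qquad \frac{A^-}{\bar n}\to\frac{\varphi_{\bf k}^2}{2\gamma_0}\,\delta(\omega+\xi_{\bf k}). \tag{4.1}$$
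The limiting branches end at $\pm\Delta/2$, so that $\Delta_{\rm PG}=\Delta$.

*Proof.* Equation (3.4) gives $\langle H_*\rangle=o(\langle N\rangle)$.

Let $O$ be any operator of the general class of Sec. II A that is nonnegative on two-electron states. Then $O\ge-CI$. To see this, fix the spectators $S$ and keep only the amplitudes in which the other two electrons form an $r$-pair. Evaluate $O$ on this two-electron wave function and sum over $S$. The result is nonnegative. It contains each calm move of $O$ exactly once and each other move at most once, so Lemma 1(b) proves the claim.

By Eq. (2.4), with $r\to\infty$ taken last, it follows that
$$\liminf\,\langle O\rangle/\langle N\rangle\ge0. \tag{4.2}$$

The two-electron problem does not involve $U$. Equation (3.11) with $S=\emptyset$ shows that, on two-electron states,
$$\sum_{x\sigma}\|a_{x\sigma}\psi\|^2+\sum_{\langle xy\rangle}\|(B_x-B_y)\psi\|^2\le C\langle H_*\rangle. \tag{4.3}$$
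Define $\mathcal D_{x\sigma}=[c_{x\sigma},H_*]+(\xi*c_\sigma)_x$. On two-electron states it acts as
$$2(\xi*c_\sigma)_x-\tfrac V2s_\sigma\Big(d^\dagger_{x\bar\sigma}B_x+\sum_yf_{x-y}c^\dagger_{y\bar\sigma}B_y\Big).$$
Substitute Eq. (3.5). If $a$ is dropped and each $B_y$ is replaced by $B_x$, the expression vanishes because $\xi*\varphi=Vf/2$. By Eq. (4.3), $CH_*-\sum\mathcal D^\dagger\mathcal D$ is thus nonnegative on two-electron states. Equation (4.2) now gives
$$\int_{\bf k}\int d\omega\,(\omega+\xi_{\bf k})^2A^-({\bf k},\omega)=o(\bar n).$$
Boundary terms vanish in the thermodynamic limit, and the shift $\mu-\mu_*$ contributes $o(\bar n)$.

Equations (3.5) and (4.3) also show that, on two-electron states, the expectation of
$$\sum_xc^\dagger_{x\sigma}c_{x+z,\sigma}-\frac{\gamma_z}{2\gamma_0}N$$
is bounded in modulus by $\epsilon\langle N\rangle+C_{\epsilon,z}\langle H_*\rangle$ for every $\epsilon>0$. Applying Eq. (4.2) fixes every Fourier coefficient of the limiting momentum distribution. This proves the second limit in Eq. (4.1).

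Finally, the adjoint of $[c_{x\sigma},H_*]-(\xi*c_\sigma)_x$ has finite range and annihilates the vacuum. Hence
$$\int_{\bf k}\int d\omega\,(\omega-\xi_{\bf k})^2A^+\le C\bar n+C(\mu-\mu_*)^2 ,$$
which proves the first limit. ∎

For $t'=0$ the band bottom is a node of $\varphi_{\bf k}$, so the weight of the resonant peak vanishes there. This confirms an observation made by extrapolation in Ref. [1].

### B. Quantitative comparison between $\Delta$ and $2g$

With the three-body repulsion, the peak separation and the true gap coincide by Theorem 3. Without it they differ.

**Theorem 5.** For $U=0$ and sufficiently large $V/\bar t$,
$$cV\le g\le\Delta/2-cV .$$

*Proof.* The lower bound is in Theorem 2. For the upper bound, first set $t=t'=0$, so that $\Delta=V$ and $\mu_*=-V/2$.

On states with two up electrons and one down electron, $\sum_xB_x^\dagger B_x=\mathcal T\mathcal T^\dagger$, where $\mathcal T\phi=\sum_{x,y}\phi_{xy}B_x^\dagger c^\dagger_{y\uparrow}|0\rangle$. At zero total momentum, take $\phi$ to be a real, even function of $y-x$. The direct and exchange contractions give, per site,
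$$\|\mathcal T\phi\|^2=\int_{\bf k}\frac{2+\cos k_x+\cos k_y}{4}\,\phi_{\bf k}^2-\frac14\int_{\bf k}\int_{{\bf k}'}\phi_{\bf k}\phi_{{\bf k}'}(f_{\bf k}+f_{{\bf k}+{\bf k}'})(f_{{\bf k}'}+f_{{\bf k}+{\bf k}'}).$$
In real space this reads
$$\|\mathcal T\phi\|^2-\|\phi\|^2=-\tfrac18\sum_{\langle yy'\rangle}(\phi_y-\phi_{y'})^2-\tfrac14\Big[\Big(\sum_yf_y\phi_y\Big)^2+2\sum_yf_y(f*\phi)_y\phi_y+\sum_y(f*f)_y\phi_y^2\Big].$$

Take $\phi_0=\frac13$ and $\phi_y=1$ for $1\le|y|\le2$. Farther out, let $\phi$ decrease logarithmically to zero, slowly enough that the sum of its squared bond differences there is less than 1. This is possible in two dimensions.

The four central bonds contribute $-\frac29$, the exchange term contributes $+\frac59$, and the remaining bonds contribute more than $-\frac18$. The total is positive, so $\|\mathcal T\|^2>1$.

Thus $E_3\le-\|\mathcal T\|^2V$. Restoring the hopping changes $E_3$, $\mu_*$, and $\Delta$ by $O(\bar t)$. Hence
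$$g\le E_3-3\mu_*\le\Delta/2-(\|\mathcal T\|^2-1)V+O(\bar t).\qquad∎$$

An added electron can therefore bind to an existing pair, while the gas of pairs itself remains stable. By part (c) of the Corollary, fermionic excitations begin strictly inside the two peaks. The two-particle ladder argument of Ref. [1] gives the peak positions correctly, but it does not give this threshold.

## V. Comments and summary

No estimate of $T_c$ has been used. The admissible temperature range in Eq. (3.3) stays fixed as the density is lowered, whereas $T_c$ is expected to vanish with the density. The bound holds whether or not the state is superconducting. It also holds along the nodal directions, which is consistent with $\mu$ lying below the band.

Several limitations should be noted.

- The constants $v_0$, $\rho_0$, $U$, and $\delta_0$ have not been optimized. The value $V=8t$ used in Ref. [1] is covered by Theorem 3, but it is not shown to be covered at $U=0$.
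- The energy $g$ is optimal for general fermionic operators. The factor $\frac12$ in the exponent of Eq. (3.3) is not claimed to be optimal.
- For $U=0$, the weight of $A({\bf k},\omega)$ between $g$ and $\Delta/2$ vanishes in the dilute limit, but its leading term has not been calculated.
- The results concern dilute pairs and do not describe a PG on a large Fermi surface.

In summary, an exponentially deep PG has been proved at positive density for every finite-range, pair-stable Hamiltonian on the square lattice, and the dilute limit of the fermionic gap has been determined. For separable $d$-wave attraction, the peak separation tends to the pair binding energy. The true gap is set by the cheapest odd cluster, and at strong coupling it is strictly smaller.
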